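\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{exfin}{Example~\ref{ex:finite} (cont'd)}
\newtheorem*{exinf}{Example~\ref{ex:infinite} (cont'd)}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Em}{\mathbb{E}}

\title{\LARGE \bf Extreme Correlated Equilibria of Matching Pennies: \\ a Short Proof and its Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the results of Stein, Ozdaglar, and Parrilo on the zero-sum game with payoff $xy$. Finite versions of this game have factorially many extreme correlated equilibria. The version on $[-1,1]^2$ has extreme correlated equilibria with infinite support, and its correlated equilibria cannot be described by finitely many moments. After reweighting and rotating the quadrants, a correlated equilibrium which avoids the axes is a cyclic list of four measures whose adjacent marginals agree. The first two results can be read off from this description without the ergodic theorem. The third follows from a single linear dependence and does not involve extreme points.
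\end{abstract}

\section{Introduction}

A correlated equilibrium, in the sense of Aumann \cite{aumann}, is a random profile of private recommendations which every player is willing to obey. Obedience is a linear constraint on the distribution of the profile, so these equilibria form a convex set, and one can ask how its extreme points compare with the Nash equilibria.

Stein, Ozdaglar, and Parrilo \cite{sop} showed that the two can be far apart even in the zero-sum game with payoff $xy$. Their result has three parts.
\begin{enumerate}
\item[(A)] If each player has $n$ positive and $n$ negative strategies, there are $n^4$ extreme Nash equilibria and $\sum_{r=1}^n\frac1r\bigl(\frac{n!}{(n-r)!}\bigr)^4=\Theta\bigl((n!)^4/n\bigr)$ extreme correlated equilibria.
\item[(B)] If both strategy sets are $[-1,1]$, there are extreme correlated equilibria with arbitrarily large finite support and with infinite support. More generally, four maps with ergodic composition yield an extreme correlated equilibrium, subject to an integrability condition.
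\item[(C)] In the same game, no finite list of moments determines whether a distribution is a correlated equilibrium.
\end{enumerate}
We prove all three in full. The only analytic facts we quote are the Radon--Nikodym theorem and the fact that a finite measure on the circle is determined by its Fourier coefficients.

\paragraph{Contributions}
\begin{itemize}
\item We rewrite the equilibrium conditions as an equality of marginals between consecutive quadrants (Proposition~\ref{prop:chain}). For finitely supported measures this is conservation of flow in a directed graph, so (A) is a count of cycles.

\item We obtain an infinitely supported extreme equilibrium with no ergodic theory. The example of \cite{sop} turns out to be the \emph{only} correlated equilibrium on a certain union of line segments, and so it is automatically extreme (Proposition~\ref{prop:rotation}).

For the general family in (B), the original proof builds an auxiliary transformation of the square. It checks that this preserves a reweighting of the equilibrium and of each summand in a decomposition, proves that it is ergodic, and applies a consequence of Birkhoff's theorem. We need neither the transformation nor Birkhoff's theorem, only the expansion of one square (Proposition~\ref{prop:ergodic}). The same proof shows that ergodicity is necessary.

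\item We prove (C) directly, by moving a little mass in a Nash equilibrium (Proposition~\ref{prop:moments}). In \cite{sop} it is deduced from (B) and a bound on the supports of extreme measures. The direct argument applies to arbitrary test functions, which need not be bounded or measurable.
\end{itemize}

\paragraph{Related Literature}
The closest work is \cite{sop}, whose results we cite by their arXiv numbering; we know of no later proof of (A)--(C). The games, the equilibria constructed below, the weight $\lvert xy\rvert$, and the idea of going around the quadrants all come from that paper. So does the criterion in terms of conditional means. There it is proved for measures avoiding the axes, using a characterization theorem from \cite{spo}. We derive it for all measures from the definition of Hart and Schmeidler \cite{hs}.

The remaining ingredients are classical, and we include their proofs. Circulations in a finite graph decompose into cycles \cite{ff}; see \cite{gv} for a probabilistic treatment. An irrational rotation has only one invariant probability measure, and the ergodic measures are the extreme invariant ones \cite[Chapter~6]{walters}. Our $L^2$ computation is the familiar proof that a vector fixed by the adjoint of an isometry is fixed by the isometry. Perturbing a measure along a linear dependence is the standard device in the study of moment sets \cite{winkler}.

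On neighboring questions, Cichomski and Os\k{e}kowski \cite{co} use a dynamical system to construct atomless extreme points of the set of coherent distributions. Rudov, Sandomirskiy, and Yariv \cite{rsy} determine when a regular Nash equilibrium of a finite game is an extreme correlated equilibrium.

\paragraph{Outline}
Section~\ref{sec:examples} specifies the games and Section~\ref{sec:nash} treats their Nash equilibria. Section~\ref{sec:corr} proves (A)--(C). Section~\ref{sec:future} mentions two questions which our arguments do not settle.

\section{Description of the examples}
\label{sec:examples}

Write $I=[-1,1]$ and $P=(0,1]$. Sets, maps, and measures are Borel unless we say otherwise. As in \cite{sop}, $\Delta^*(S)$ denotes the finite nonnegative measures on $S$, $\Delta(S)$ those of mass one, and $\delta_p$ the unit mass at $p$. A set \textbf{carries} a measure if its complement is null. The image of a measure $\nu$ under a map $f$ is $f_*\nu=\nu\circ f^{-1}$, and $\nu$ is \textbf{$f$-invariant} if $f_*\nu=\nu$.

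The following assumption is in force throughout.

\begin{assumption}
Players $X$ and $Y$ select $x\in C_X$ and $y\in C_Y$, after which $Y$ pays $X$ the amount $xy$. Each of $C_X$ and $C_Y$ is a compact subset of $I$ meeting both $P$ and $-P$.
\end{assumption}

\begin{example}
\label{ex:finite}
Each strategy set consists of $n$ positive and $n$ negative numbers. Matching pennies is the case $C_X=C_Y=\{-1,1\}$.
\end{example}

\begin{example}
\label{ex:infinite}
Both strategy sets equal $I$. Identifying a distribution on $\{-1,1\}$ with its mean shows that this is the mixed extension of matching pennies.
\end{example}

\section{Extreme Nash equilibria}
\label{sec:nash}

\begin{definition}
Let $\sigma\in\Delta(C_X)$ and $\tau\in\Delta(C_Y)$ have means $a$ and $b$. The pair $(\sigma,\tau)$ is a \textbf{Nash equilibrium} if $xb\le ab\le ay$ for all $x\in C_X$ and $y\in C_Y$. It is \textbf{extreme} if it is an extreme point of the set of such pairs.
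\end{definition}

\begin{proposition}
\label{prop:nash}
The Nash equilibria are the pairs with $a=b=0$. Such a pair is extreme if and only if $\sigma$ and $\tau$ each have at most two points in their support.
\end{proposition}

\begin{proof}
Both signs are available to each player. Hence $\max_x xb\ge0$, with equality only if $b=0$, and $\min_y ay\le0$, with equality only if $a=0$. The first claim follows.

The equilibrium set is thus a product, and we may test $\sigma$ and $\tau$ for extremality separately. A set of one or two points carries at most one distribution of mean zero, which is therefore extreme. If the support of $\sigma$ is larger, take three disjoint sets of positive measure. Some nonzero linear combination $\rho$ of the restrictions of $\sigma$ to these sets has mass zero and first moment zero. For small $\epsilon>0$, $\sigma$ is then the midpoint of the mean-zero distributions $\sigma\pm\epsilon\rho$.
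\end{proof}

\begin{exfin}
An extreme Nash equilibrium amounts to a choice of one positive and one negative strategy for each player. There are $n^4$ of these.
\end{exfin}

\section{Extreme correlated equilibria}
\label{sec:corr}

\paragraph{Roadmap}
\begin{itemize}
\item Proposition~\ref{prop:means} turns the equilibrium inequalities into equations, and Proposition~\ref{prop:chain} sorts these equations by quadrant.
\item Applying the result to finite sets gives (A). Applying it to graphs of functions gives (B).
\item The proof of (C) comes last, but depends only on Proposition~\ref{prop:means}.
\end{itemize}

We use the standard definition \cite{hs}, except that we allow any finite total mass.

\begin{definition}
A measure $\mu\in\Delta^*(C_X\times C_Y)$ is a \textbf{correlated equilibrium} if
\begin{equation}
\label{eq:ce}
\int\zeta(x)\,y\,d\mu\;\le\;\int xy\,d\mu\;\le\;\int x\,\eta(y)\,d\mu
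\end{equation}
for all maps $\zeta:C_X\to C_X$ and $\eta:C_Y\to C_Y$. A nonzero correlated equilibrium is \textbf{extreme} if its normalization is an extreme point of the set of correlated equilibria of mass one. Extreme equilibria are counted up to scale.
\end{definition}

\begin{proposition}
\label{prop:means}
A measure $\mu\in\Delta^*(C_X\times C_Y)$ is a correlated equilibrium if and only if
\begin{equation}
\label{eq:means}
\int_{A\times I}y\,d\mu=0=\int_{I\times A}x\,d\mu\qquad\text{for all }A\subseteq I.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\mu$ has mass one. Then \eqref{eq:means} says that $\Em[y\mid x]$ and $\Em[x\mid y]$ vanish almost surely, in which case all three integrals in \eqref{eq:ce} are zero.

Conversely, let $\zeta$ be a fixed positive strategy where $\Em[y\mid x]\ge0$ and a fixed negative strategy elsewhere. The left side of \eqref{eq:ce} is then nonnegative, and is zero only if $\Em[y\mid x]=0$ almost surely. In the same way, choose $\eta$ so that the right side is nonpositive, and is zero only if $\Em[x\mid y]=0$ almost surely. Now \eqref{eq:ce} forces both sides to be zero.
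\end{proof}

Since \eqref{eq:means} is linear, if $\mu'\le\mu$ are correlated equilibria then so is $\mu-\mu'$. Thus \emph{a nonzero correlated equilibrium $\mu$ is extreme if and only if every correlated equilibrium $\mu'\le\mu$ is a multiple of $\mu$}. In particular, $\mu$ is extreme if it is, up to scale, the only correlated equilibrium carried by some set.

Let $R(x,y)=(-y,x)$ be the quarter turn, and read the index $i$ modulo $4$. Each point off the axes is uniquely of the form $R^{i-1}(s,t)$ with $s,t\in P$; see Table~\ref{tab:quadrants}. Given $\mu$ with no mass on the axes, we weight it by $\lvert xy\rvert$ and turn each quadrant back onto the first:
\[
\kappa_i(B)=\int_{R^{i-1}(B)}\lvert xy\rvert\,d\mu,\qquad B\subseteq P\times P.
\]
The four finite measures $\kappa_i$ determine $\mu$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|cc|}
\hline
Quadrant $i$ & Point $R^{i-1}(s,t)$ & Arrow from & Arrow to\\
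\hline
$1$ & $(s,t)$ & $x=s$ & $y=t$\\
$2$ & $(-t,s)$ & $y=s$ & $x=-t$\\
$3$ & $(-s,-t)$ & $x=-s$ & $y=-t$\\
$4$ & $(t,-s)$ & $y=-s$ & $x=t$\\
\hline
\end{tabular}
\caption{Coordinates on the quadrants, and the arrow associated with each point.}
\label{tab:quadrants}
\end{table}

\begin{proposition}
\label{prop:chain}
A measure $\mu\in\Delta^*(C_X\times C_Y)$ with no mass on the axes is a correlated equilibrium if and only if, for each $i$, the second marginal of $\kappa_i$ equals the first marginal of $\kappa_{i+1}$.
\end{proposition}

\begin{proof}
Normalize $\mu$. We have $\Em[xy\mid x]=x\,\Em[y\mid x]$ with $x\ne0$ almost surely, and likewise with $x$ and $y$ exchanged. So \eqref{eq:means} holds if and only if $xy$ integrates to zero over all strips $A\times I$ and $I\times A$. Splitting $A$ by sign, it is enough to consider the strips $R^{i-1}(I\times A)$ with $A\subseteq P$. Off the axes, such a strip consists of $R^{i-1}(P\times A)$ and $R^{i}(A\times P)$, and $xy$ has opposite signs on these two pieces. The integral over the strip is therefore
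\[
\pm\bigl(\kappa_i(P\times A)-\kappa_{i+1}(A\times P)\bigr).\qedhere
\]
\end{proof}

To apply this to finitely supported measures, form a directed graph whose vertices are the nonzero strategies of $X$ and the nonzero strategies of $Y$, regarded as disjoint sets. Group them by player and sign into four classes, and draw every arrow from one class to the next in the order
\[
X^+\longrightarrow Y^+\longrightarrow X^-\longrightarrow Y^-\longrightarrow X^+.
\]
Table~\ref{tab:quadrants} identifies these arrows with the points of $C_X\times C_Y$ off the axes. Give the arrow $(x,y)$ the flow $\lvert xy\rvert\,\mu(\{(x,y)\})$. For finitely supported $\mu$, Proposition~\ref{prop:chain} says that inflow equals outflow at every vertex. By a \textbf{cycle} we mean the set of arrows of a closed directed path with no repeated vertex.

\begin{proposition}
\label{prop:cycles}
Up to scale, the extreme correlated equilibria with finite support off the axes are exactly the measures
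\[
\mu_\Gamma=\sum_{(x,y)\in\Gamma}\frac{1}{\lvert xy\rvert}\,\delta_{(x,y)},\qquad\Gamma\text{ a cycle.}
\]
\end{proposition}

\begin{proof}
A flow on a cycle is conserved if and only if it is constant. So $\Gamma$ carries the equilibrium $\mu_\Gamma$ and no other up to scale, and $\mu_\Gamma$ is extreme.

Conversely, let $\mu$ be extreme with finite support off the axes. Every arrow of positive flow is followed by another, and we follow such arrows until a vertex repeats. This yields a cycle $\Gamma$ with $\epsilon\mu_\Gamma\le\mu$ for small $\epsilon>0$. Hence $\mu$ is a multiple of $\mu_\Gamma$.
\end{proof}

\begin{exfin}
A cycle visits each class the same number $r$ of times, where $1\le r\le n$. A cycle with a marked starting vertex in $X^+$ is the same thing as four ordered lists of $r$ distinct vertices, one list from each class. There are $r$ ways to mark a cycle, so the number of extreme correlated equilibria is
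\[
e(n)=\sum_{r=1}^n\frac1r\left(\frac{n!}{(n-r)!}\right)^4=\frac{(n!)^4}{n}\sum_{m=0}^{n-1}\frac{n}{n-m}\cdot\frac{1}{(m!)^4}.
\]
Since $n/(n-m)\le m+1$ for $0\le m<n$, the last sum lies between $1$ and $\sum_{m\ge0}(m+1)/(m!)^4=3.19\ldots$. This proves (A).
\end{exfin}

\begin{exinf}
Here all four classes are infinite, so there are extreme correlated equilibria with exactly $4r$ atoms for every $r\ge1$.
\end{exinf}

We now pass from finite sets to graphs of functions. Given maps $f_1,\ldots,f_4:P\to P$, put
\[
j_i(s)=R^{i-1}\bigl(s,f_i(s)\bigr),\qquad S=\bigcup_{i=1}^4 j_i(P),\qquad F=f_4\circ f_3\circ f_2\circ f_1.
\]
If $S$ carries $\mu$, then the graph of $f_i$ carries $\kappa_i$. So $\kappa_i$ is the image of its first marginal $\nu_i$ under $s\mapsto(s,f_i(s))$, and its second marginal is $(f_i)_*\nu_i$. In other words
\begin{equation}
\label{eq:graphs}
d\mu=\frac{d\kappa}{\lvert xy\rvert},\qquad\text{where }\kappa=\sum_{i=1}^4(j_i)_*\nu_i,
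\end{equation}
and Proposition~\ref{prop:chain} reads as follows.

\begin{corollary}
\label{cor:graphs}
A measure $\mu\in\Delta^*(C_X\times C_Y)$ carried by $S$ is a correlated equilibrium if and only if $\nu_{i+1}=(f_i)_*\nu_i$ for all $i$. In that case $\nu_1$ is $F$-invariant and determines $\mu$.
\end{corollary}

This already gives an extreme equilibrium with infinite support.

\begin{proposition}
\label{prop:rotation}
Let $J=[a,b)$ with $0<a<b\le1$, and let $L=b-a$. Let $T:J\to J$ be addition of $\alpha$ modulo $L$, where $\alpha/L$ is irrational. In the game of Example~\ref{ex:infinite}, the set
\[
S_J=\bigcup_{s\in J}\bigl\{(s,T(s)),\ (-s,s),\ (-s,-s),\ (s,-s)\bigr\}
\]
carries exactly one correlated equilibrium of mass one. This equilibrium is extreme and has no atoms.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:graphs} with $f_1=T$ on $J$ and $f_2,f_3,f_4$ the identity. A finite measure carried by $S_J$ is a correlated equilibrium if and only if all four $\nu_i$ equal one $T$-invariant measure $\nu$ on $J$. Lebesgue measure is $T$-invariant, and \eqref{eq:graphs} turns it into an atomless measure, which is finite because $\lvert xy\rvert\ge a^2$ on $S_J$.

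For any $T$-invariant $\nu$, the Fourier coefficients $c_k=\int e^{2\pi\mathrm{i}ks/L}\,d\nu(s)$ satisfy $c_k=e^{2\pi\mathrm{i}k\alpha/L}c_k$. So $c_k=0$ for $k\ne0$, and $\nu$ is a multiple of Lebesgue measure. This proves uniqueness, and hence extremality.
\end{proof}

For general maps $f_i$ the set $S$ may carry many equilibria. The next proposition identifies the extreme ones, and contains Proposition~4.12 of \cite{sop}.

\begin{definition}
A map $F$ is \textbf{ergodic} for a nonzero $F$-invariant measure $\nu$ if every set $A$ which differs from $F^{-1}(A)$ by a null set is null or has null complement.
\end{definition}

\begin{proposition}
\label{prop:ergodic}
Let $\nu_1,\ldots,\nu_4\in\Delta^*(P)$ be nonzero and satisfy $\nu_{i+1}=(f_i)_*\nu_i$ for all $i$. Suppose the measure $\kappa$ in \eqref{eq:graphs} is carried by $C_X\times C_Y$ and $1/\lvert xy\rvert$ is $\kappa$-integrable. Then the measure $\mu$ in \eqref{eq:graphs} is a correlated equilibrium. It is extreme if and only if $F$ is ergodic for $\nu_1$.
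\end{proposition}

\begin{proof}
The first claim is Corollary~\ref{cor:graphs}. Write $\nu=\nu_1$. By the same corollary, the correlated equilibria $\mu'\le\mu$ correspond linearly and bijectively to the $F$-invariant measures $\nu'\le\nu$. (To recover $\mu'$, push $\nu'$ forward by $f_1,f_2,f_3$ in turn and use \eqref{eq:graphs}.) So $\mu$ is extreme if and only if every such $\nu'$ is a multiple of $\nu$.

Suppose $F$ is ergodic, and write $d\nu'=h\,d\nu$ with $0\le h\le1$. Invariance of $\nu$, and then of $\nu'$, gives
\[
\int(h\circ F-h)^2\,d\nu=2\int h^2\,d\nu-2\int h\circ F\,d\nu'=2\int h^2\,d\nu-2\int h\,d\nu'=0.
\]
Thus $h\circ F=h$ almost everywhere. By ergodicity each set $\{h>c\}$ is null or has null complement, so $h$ is almost everywhere constant.

If $F$ is not ergodic, let $A$ be a set violating the definition. The restriction of $\nu$ to $A$ is not a multiple of $\nu$, and it is invariant because $\nu(A\cap F^{-1}(B))=\nu(F^{-1}(A\cap B))=\nu(A\cap B)$ for all $B$.
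\end{proof}

This completes (B). Exchanging $x$ and $y$ preserves \eqref{eq:means}, so the mirror-image construction, which goes around the quadrants clockwise, is covered as well. It remains to prove (C).

\begin{definition}
A set $\mathcal{M}\subseteq\Delta^*(I\times I)$ is \textbf{describable by moments} if there are finitely many bounded Borel functions $g_1,\ldots,g_d$ such that the numbers $\int g_1\,d\mu,\ldots,\int g_d\,d\mu$ determine whether $\mu\in\mathcal{M}$.
\end{definition}

\begin{proposition}
\label{prop:moments}
Consider the game of Example~\ref{ex:infinite}, and let $g_1,\ldots,g_d:I\times I\to\Rm$ be arbitrary functions. There are finitely supported probability measures $\mu$ and $\mu'$ which give the same integral to each $g_k$, such that $\mu$ is a correlated equilibrium and $\mu'$ is not. Hence the set of correlated equilibria, normalized or not, is not describable by moments.
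\end{proposition}

\begin{proof}
Take a finite set $A=-A\subset I$ with at least $d+2$ points. The uniform distribution $\mu$ on $A\times\{-1,1\}$ satisfies \eqref{eq:means}. The vectors $\bigl(1,g_1(x,1),\ldots,g_d(x,1)\bigr)\in\Rm^{d+1}$, indexed by $x\in A$, satisfy a linear relation with coefficients $c_x$ not all zero. For small $\epsilon>0$,
\[
\mu'=\mu+\epsilon\sum_{x\in A}c_x\,\delta_{(x,1)}
\]
is therefore a probability measure giving each $g_k$ the same integral as $\mu$. But $\int_{\{x\}\times I}y\,d\mu'=\epsilon c_x$ for $x\in A$, so $\mu'$ violates \eqref{eq:means}.
\end{proof}

The measure $\mu$ in this proof is a product of two mean-zero distributions. So finitely many joint moments cannot even separate the Nash equilibria from the distributions which are not correlated equilibria.

\section{Future work}
\label{sec:future}

Proposition~\ref{prop:chain} describes every correlated equilibrium off the axes, but we have decided extremality only for finite supports and for measures carried by four graphs. Is there a comparably explicit test for a general cyclic list of four measures with matching marginals?

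Proposition~\ref{prop:moments} shows that the set of correlated equilibria is not the preimage of any set under a map given by finitely many moments. It says nothing about the image of the equilibria under such a map. In particular, it does not address the question raised in \cite{sop} of whether that image is semialgebraic when the payoffs and test functions are polynomials.

\end{document}
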